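\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}
\title{A Short Derivation of the Correlation Kernels\\ of Random Strict Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Petrov's formulas for the correlation kernel of
  Borodin's random strict partitions. The derivative of the kernel in the
  mixing parameter has rank one, and a single partial fraction expansion
  identifies it. The kernel is therefore an integral of a product of two
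  hypergeometric functions. Its integrable form, its series form, and its
  gamma and Macdonald limits all follow from this integral.
\end{abstract}

\section{Introduction}
Petrov \cite{P10} showed that a two-parameter family of random strict
partitions is determinantal, expressed its correlation kernel through the
Gauss hypergeometric function, and found two limit processes with infinitely
many particles. Detailed arguments appeared in \cite{P11}. This note gives an
elementary derivation of these results. For background on determinantal
processes see \cite{Sosh}.

\subsection{The model}
Fix $\al>0$ and $\xi\in(0,1)$. Put
\[
  \nu:=\tfrac12\sqrt{1-4\al},\qquad a:=\tfrac12-\nu,\qquad b:=\tfrac12+\nu,
  \qquad c:=\frac{\cos(\pi\nu)}{\pi}=\frac1{\Gamma(a)\Gamma(b)}>0 .
\]
Thus $a+b=1$, $ab=\al$, and $a,b$ are either both in $(0,1)$ or complex
conjugate. With $(a)_n$ the Pochhammer symbol, set
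\[
  p_n:=(a)_n(b)_n=\prod_{i=0}^{n-1}\big(i(i+1)+\al\big)
  =c\,\Gamma(a+n)\Gamma(b+n).
\]
A strict partition is the same thing as a finite subset $X$ of $\Z_{>0}$. The
point process $\mathbf{P}_{\nu,\xi}$ is the probability measure
\begin{equation}\label{P}
  \mathbf{P}_{\nu,\xi}(X)=\mathit{const}\cdot\prod_{x\in X}\psi(x)
  \prod_{\substack{x,y\in X\\ x<y}}\Big(\frac{x-y}{x+y}\Big)^2,
  \qquad \psi(x):=\frac{\xi^xp_x}{2(x!)^2}.
\end{equation}
It is a negative binomial mixture of measures introduced by Borodin
\cite{B97}. We use only the definition (\ref{P}). The constant is not needed,
and comes out as a by-product (Remark \ref{rmk:Z}).

\subsection{Correlation kernels}
Write $\xi=e^{-2t}$. We show that the correlation kernel of
$\mathbf{P}_{\nu,\xi}$ equals, up to explicit factors depending on $x$ alone
and on $y$ alone,
\[
  \int_t^\infty f_x(s)f_y(s)\,ds,\qquad
  f_x(s)=e^{-xs}\,{}_2F_1\Big(a,b;x+1;\frac1{1-e^{2s}}\Big).
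\]
The proof takes two steps (\S\ref{subsection:integral}). The functions $f_x$
solve a Schr\"odinger equation with spectral parameter $x^2$, so the integral
is a Wronskian divided by $x^2-y^2$. This is the integrable form of the
kernel. The series form telescopes to the same Wronskian
(\S\ref{subsection:proofs}). The two limits $\xi\nearrow1$ are taken under the
integral sign (\S\ref{section:limits}).

In this way we obtain Theorems 2.1, 2.2, 2.3, 3.1 and 3.2 of \cite{P10} for
all values of the parameters, diagonal entries included. We do not treat the
double contour integrals or the spectral description of the Macdonald kernel
given there.

\subsection{Comparison with earlier work}
\subsubsection{Known proofs}
The proof outlined in \cite[\S2.3]{P10} and completed in
\cite[\S\S4--8]{P11} adapts Okounkov's method \cite{OkSL2}. It represents
$\mathfrak{sl}(2)$ and a Clifford algebra in a Fock space, computes matrix
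elements, obtains Pfaffian correlation functions, and reduces the Pfaffians to
determinants. That method also yields dynamical correlations, which ours does
not.

The closest argument to ours is the check of the matrix identity
$\sK+\sK\sL=\sL$ indicated in \cite[Remark 3]{P10}, in the manner of Borodin
and Olshanski \cite[\S3]{BO}. It needs the integrable formula in advance and
evaluates three families of hypergeometric sums. Here one sum suffices, because
we solve for a vector instead of a matrix. The formula for $\sK$ is then
derived, and no infinite matrix product has to be evaluated.

\subsubsection{Sources of the ideas}
The matrix $\sL$ of \S\ref{subsection:L} is taken from \cite{P10}. Identity
(\ref{pf}) is a special case of \cite[Lemma 3.4]{BO}, and we prove it below.
Cauchy matrices with a rank one derivative are classical in soliton theory
\cite{KM}; see \cite{Bl} for an operator version, and \cite{LS} for the link
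between solitons and lattice gases such as (\ref{P}). Differentiating a
resolvent in a parameter is a standard device \cite{TW}, and Borodin
\cite{B00} obtained the discrete Bessel kernel by differentiating a
Riemann--Hilbert problem. Factorization of the parameter derivative of a kernel
was observed in \cite{BOO,OkWedge}. The Wronskian and telescoping steps are
those of Lommel and of Christoffel--Darboux. What we add is the use of the rank
one derivative to compute the kernel of $\mathbf{P}_{\nu,\xi}$, and the
resulting formula (\ref{KInt}), of which we know no earlier appearance.

\section{Hypergeometric--type kernel}
\subsection{The L--operator}\label{subsection:L}
For $t>0$, $\xi=e^{-2t}$ and $x,y\in\Z_{>0}$ define
\begin{equation}\label{L}
  \gamma_x:=\frac{\sqrt{xp_x}}{x!},\qquad
  h_x(t):=\gamma_xe^{-xt}=\sqrt{2x\psi(x)},\qquad
  \sL(x,y):=\frac{h_xh_y}{x+y}.
\end{equation}
By Stirling's formula $\gamma_x^2\to c$ as $x\to\infty$. Hence the vector
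$h(t)\in\ell^2(\Z_{>0})$ and the Hilbert--Schmidt operator $\sL(t)$ are
holomorphic in $\Ree t>0$ and tend to $0$ as $t\to+\infty$. For real $t$,
\begin{equation}\label{Lint}
  \sL(t)=\int_t^\infty h(s)h(s)^{\mathsf T}\,ds,
\end{equation}
so $\sL$ is nonnegative and of trace class. In particular, $(1+\sL)^{-1}$
exists and is real analytic in $t>0$.

Cauchy's determinant formula shows that $\mathbf{P}_{\nu,\xi}(X)$ is
proportional to the principal minor $\det\sL_X$. We recall a standard fact
\cite[Prop.~2.1]{BO}: if $L$ is a trace class matrix with nonnegative principal
minors, then the measure $\det L_X/\det(1+L)$ is determinantal with correlation
kernel $L(1+L)^{-1}$. So we have to compute
\[
  \sK_{\nu,\xi}:=\sL(1+\sL)^{-1}=1-(1+\sL)^{-1}.
\]

\subsection{Formulas for the kernel}
Put $\zeta:=\xi/(\xi-1)<0$. For real $x,y>0$ and $i=0,1,\dots$ let
\begin{gather*}
  \phi_i(x):={}_2F_1(a-1+i,b-1+i;x+i;\zeta),\qquad
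  \widetilde\phi(x):={}_2F_1(b+1,a-1;x;\zeta),\\
  \Xi(x,y):=\big\{\Gamma(a+x)\Gamma(b+x)\Gamma(a+y)\Gamma(b+y)\big\}^{1/2}.
\end{gather*}
Quotients by $x^2-y^2$ are extended to $x=y$ by continuity, that is, by
L'Hospital's rule.

\begin{theorem}[Petrov]\label{thm:sum}
  For $x,y\in\Z_{>0}$,
  \begin{equation}\label{KSum}
    \sK_{\nu,\xi}(x,y)=\frac{2\,\Xi(x,y)\sqrt{xy}}{x+y}\sum_{j=0}^\infty
    \frac{\xi^{j+(x+y)/2}(1-\xi)^{-2j}\phi_{j+1}(x)\phi_{j+1}(y)}
    {2^{\delta_{j0}}(x+j)!\,(y+j)!\,\Gamma(a-j)\Gamma(b-j)}.
  \end{equation}
\end{theorem}

\begin{theorem}[Petrov]\label{thm:AB}
  For $x,y\in\Z_{>0}$,
  \begin{equation}\label{KAB}
    \sK_{\nu,\xi}(x,y)=\frac{\cos(\pi\nu)}{\pi}
    \frac{\xi^{(x+y)/2}\,\Xi(x,y)}{\sqrt{x!\,y!\,(x-1)!\,(y-1)!}}\cdot
    \frac{\sA(x)\sB(y)-\sB(x)\sA(y)}{x^2-y^2}.
  \end{equation}
  Here $\sB=\phi_1$, and $\sA$ is either of the functions
  \[
    \sA^{(1)}(x):=x\big(2\phi_0(x)-\phi_1(x)\big),\qquad
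    \sA^{(2)}(x):=\frac{x}{1+\xi}\big(2\widetilde\phi(x)-(1-\xi)\phi_1(x)\big).
  \]
\end{theorem}

We deduce both theorems from a third formula. For real $x>0$ write
\[
  F_x(\zeta):=\phi_1(x)=\sum_{n\ge0}\frac{p_n\,\zeta^n}{n!\,(x+1)_n},\qquad
  f_x(t):=e^{-xt}F_x\Big(\frac1{1-e^{2t}}\Big).
\]
The series converges for $|\zeta|<1$, and $F_x$ continues holomorphically to
$\mathbb{C}\setminus[1,\infty)$. Note that $1/(1-e^{2t})=\zeta$.

\begin{proposition}\label{prop:int}
  For $x,y\in\Z_{>0}$ and $\xi=e^{-2t}$,
  \begin{equation}\label{KInt}
    \sK_{\nu,\xi}(x,y)=\gamma_x\gamma_y\,I_t(x,y),\qquad
    I_t(x,y):=\int_t^\infty f_x(s)f_y(s)\,ds.
  \end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:int}}\label{subsection:integral}
\emph{Step 1: the derivative.}
Let $g:=(1+\sL)^{-1}h$, and let a dot denote $d/dt$. By (\ref{Lint}) we have
$\dot\sL=-hh^{\mathsf T}$, so
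\[
  \dot\sK_{\nu,\xi}=(1+\sL)^{-1}\,\dot\sL\,(1+\sL)^{-1}=-gg^{\mathsf T}.
\]
Since $\sK_{\nu,\xi}\to0$ as $t\to+\infty$, it follows that
$\sK_{\nu,\xi}(x,y)=\int_t^\infty g_x(s)g_y(s)\,ds$.

\smallskip\noindent
\emph{Step 2: the vector.}
It remains to show that $g_x=\gamma_xf_x=h_xF_x$. Both sides are real analytic
in $t>0$, so we may assume $|\zeta|<\frac12$. In the series for $F_x$
substitute
\[
  \frac1{(x+1)_n}=\sum_{y=1}^n\frac{(-1)^{y-1}}{(y-1)!\,(n-y)!}\cdot\frac1{x+y},
  \qquad n\ge1 .
\]
The double series is dominated by $\sum_n\gamma_n^2|2\zeta|^n<\infty$ and may
be rearranged. The coefficient of $1/(x+y)$ is
\[
  \frac{(-1)^{y-1}}{(y-1)!}\sum_{n\ge y}\frac{p_n\,\zeta^n}{n!\,(n-y)!}
  =-\gamma_y^2(-\zeta)^y\,{}_2F_1(a+y,b+y;y+1;\zeta).
\]
Recall Euler's transformation \cite[\S15.8]{DLMF}
\[
  {}_2F_1(A,B;C;\zeta)=(1-\zeta)^{C-A-B}\,{}_2F_1(C-A,C-B;C;\zeta).
\]
Because $a+b=1$, it gives
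${}_2F_1(a+y,b+y;y+1;\zeta)=(1-\zeta)^{-y}F_y(\zeta)$. Also
$-\zeta/(1-\zeta)=\xi$. The coefficient is therefore $-h_y^2F_y$, and
\begin{equation}\label{pf}
  F_x+\sum_{y=1}^\infty\frac{h_y^2F_y}{x+y}=1 .
\end{equation}
The vector $(h_xF_x)$ lies in $\ell^2$, since $|F_x(\zeta)|\le F_1(|\zeta|)$
for $x\ge1$. Multiplied by $h_x$, identity (\ref{pf}) says that $1+\sL$ maps
this vector to $h$. Hence it equals $g$. \qed

\subsection{Proof of Theorems \ref{thm:sum} and \ref{thm:AB}}
\label{subsection:proofs}
We evaluate $I_t(x,y)$ for all real $x,y>0$. Euler's integral
\cite[\S15.6]{DLMF} reads
\begin{equation}\label{Euler}
  F_x(\zeta)=\frac{\Gamma(x+1)}{\Gamma(b)\Gamma(x+a)}
  \int_0^1r^{b-1}(1-r)^{x-b}(1-r\zeta)^{-a}\,dr .
\end{equation}
For $\zeta\le0$ the last factor has modulus at most $1$. Thus
$|F_x|\le\Gamma(\Ree b)\Gamma(x+\Ree a)/|\Gamma(b)\Gamma(x+a)|$, and by
Stirling's formula
\begin{equation}\label{bound}
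  |f_x(t)|\le Ce^{-xt}\qquad(x,t>0),
\end{equation}
with $C$ locally uniform in $\al$. So $I_t(x,y)$ is jointly continuous in
$t\ge0$ and $x,y,\al>0$. In particular, the case $x=y$ will follow from the
case $x\neq y$.

\subsubsection{The integrable form}
Put $\rho:=\zeta(\zeta-1)=\xi/(1-\xi)^2$, and let a prime on $F_x$ denote
$d/d\zeta$. The hypergeometric equation is
\begin{equation}\label{ODE}
  \rho F_x''+(2\zeta-1-x)F_x'+\al F_x=0 .
\end{equation}
Since $\dot\zeta=2\rho$, we get
\[
  \dot f_x=-e^{-xt}\sA(x),\quad\text{where }\ \sA(x):=xF_x-2\rho F_x',
  \qquad\text{and}\qquad \ddot f_x=(x^2-4\al\rho)f_x .
\]
The derivative of $\dot f_xf_y-f_x\dot f_y$ is thus $(x^2-y^2)f_xf_y$.
Integration over $(t,\infty)$ gives
\begin{equation}\label{Wr}
  (x^2-y^2)I_t(x,y)=f_x\dot f_y-\dot f_xf_y
  =\xi^{(x+y)/2}\big(\sA(x)F_y-F_x\sA(y)\big).
\end{equation}
As $\sqrt{p_xp_y}=c\,\Xi(x,y)$, formulas (\ref{KInt}) and (\ref{Wr}) give
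(\ref{KAB}) with this $\sA$.

To match $\sA$ with the two stated functions, use
\[
  x\phi_0=xF_x-\rho F_x',\qquad
  x\widetilde\phi=xF_x+\zeta(1-2\zeta)F_x'-2b\zeta F_x .
\]
These are identities of power series in $\zeta$. The constant terms agree. The
coefficients of $\zeta^n$, $n\ge1$, divided by $p_{n-1}/(n!\,(x+1)_{n-1})$,
give respectively
\begin{align*}
  \al&=(a+n-1)(b+n-1)-n(n-1),\\
  -(b+n-1)(b+n)&=(a+n-1)(b+n-1)-2n(b+n-1),
\end{align*}
and both equalities hold. The first identity says that $\sA^{(1)}=\sA$. Since
$1-2\zeta=(1+\xi)(1-\zeta)$, the second says that
$\sA^{(2)}=\sA-\frac{4b\zeta}{1+\xi}\sB$. Adding to $\sA$ a multiple of $\sB$
independent of $x$ does not change (\ref{KAB}). Theorem \ref{thm:AB} is
proved. \qed

\subsubsection{The series form}
Differentiating (\ref{ODE}) $j-1$ times, we obtain for $j\ge1$
\[
  \big(x+j(1-2\zeta)\big)F_x^{(j)}
  =\rho F_x^{(j+1)}+\frac{p_j}{p_{j-1}}F_x^{(j-1)} .
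\]
Multiply by $\rho^jF_y^{(j)}/p_j$ and subtract the same relation with $x$ and
$y$ exchanged. The result is $(x-y)T_j=V_j-V_{j+1}$, where
\[
  T_j:=\frac{\rho^j}{p_j}F_x^{(j)}F_y^{(j)},\qquad
  V_j:=\frac{\rho^j}{p_{j-1}}
  \big(F_x^{(j-1)}F_y^{(j)}-F_x^{(j)}F_y^{(j-1)}\big).
\]
Choose $R$ with $\sqrt\rho<R<1-\zeta$. Cauchy's estimate gives
$F_x^{(j)}(\zeta)=O(j!\,R^{-j})$, and $p_j\sim c\,j!\,(j-1)!$. So $T_j$ and
$V_j$ are $O\big(j^2(\rho/R^2)^j\big)$, locally uniformly in $x,y$. Summing,
\[
  (x-y)\sum_{j\ge0}2^{-\delta_{j0}}T_j=\tfrac12(x-y)F_xF_y+V_1
  =\tfrac12\big(\sA(x)F_y-F_x\sA(y)\big).
\]
Comparison with (\ref{Wr}) yields
\[
  I_t(x,y)=\frac{2\,\xi^{(x+y)/2}}{x+y}\sum_{j\ge0}2^{-\delta_{j0}}T_j ,
\]
first for $x\ne y$, and then for $x=y$ by continuity. Finally,
$F_x^{(j)}=p_j\phi_{j+1}(x)/(x+1)_j$ and
$c\,p_j=1/\big(\Gamma(a-j)\Gamma(b-j)\big)$. After multiplication by
$\gamma_x\gamma_y$ this is (\ref{KSum}). \qed

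\begin{remark}\label{rmk:Z}
  For $|\zeta|<\frac12$, letting $x\to\infty$ in (\ref{pf}) gives
  $h^{\mathsf T}g=\lim x(1-F_x)=-\al\zeta$. Hence
  $\frac d{dt}\log\det(1+\sL)=-h^{\mathsf T}g=\al\zeta$. By integration and
  analyticity, $\det(1+\sL)=(1-\xi)^{-\al/2}$ for all $\xi\in(0,1)$. This
  recovers the normalization of Borodin's measures. It also shows that the
  potential $-4\al\rho=-\al/\sinh^2t$ equals
  $-2\frac{d^2}{dt^2}\log\det(1+\sL)$, as in the Kay--Moses formula \cite{KM}.
\end{remark}

\subsection{Poissonized Plancherel measure}
Take $\psi(x)=\theta^x/(2(x!)^2)$ in (\ref{P}), with $\theta=e^{-2t}$ and
$t\in\R$. The argument of \S\ref{subsection:integral} applies with $p_n$, $\xi$,
$\zeta$ replaced by $1$, $\theta$, $-\theta$. Now all series converge
everywhere, and the coefficient of $1/(x+y)$ equals $-h_y^2F_y$ without any
transformation. We get $g_x=\sqrt x\,J_x(2e^{-t})$, where $J_x$ is the Bessel
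function. Bessel's equation reads $\ddot g_x=(x^2-4e^{-2t})g_x$, so the
integral of $g_xg_y$ is again a Wronskian. With $zJ_x'=zJ_{x-1}-xJ_x$ we
obtain the kernel of \cite[Theorem 2.3]{P10}:
\[
  \sK_\theta(x,y)=\frac{\sqrt{xy}}{x^2-y^2}
  \Big(2\sqrt\theta\,(J_{x-1}J_y-J_{y-1}J_x)-(x-y)J_xJ_y\Big),
  \quad J_k=J_k(2\sqrt\theta).
\]

\section{Limit transitions}\label{section:limits}
We begin with two facts used in both limits. Let $W_{\kappa,\nu}$ be the
Whittaker function and $W:=W_{0,\nu}$. By \cite[\S16.12]{WW},
\[
  W(z)=\frac{e^{-z/2}}{\Gamma(b)}\int_0^\infty q^{b-1}e^{-q}(1+q/z)^{-a}\,dq .
\]
Substitute $r=q/x$ in (\ref{Euler}). For $x\ge2$ the new integrand is dominated
by $q^{\Ree b-1}e^{-q/2}$, and $\Gamma(x+1)/\Gamma(x+a)\sim x^b$. Therefore
\begin{equation}\label{fW}
  f_x(s)\to W(z)\qquad\text{if }\ x\to\infty\ \text{ and }\ 2xs\to z>0 .
\end{equation}

Next, consider a determinantal process with a real symmetric kernel $K$. The
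number $N$ of its particles in a compact set satisfies
$\operatorname{Var}N=\int K(x,x)-\iint K(x,y)^2\le\mathbb{E}N$. By Chebyshev's
inequality, if $K$ has infinite trace then there are almost surely infinitely
many particles.

\subsection{Limit on the lattice}
\begin{theorem}[Petrov]
  When $\xi\nearrow1$, the measures $\mathbf{P}_{\nu,\xi}$ converge weakly on
  $\{0,1\}^{\Z_{>0}}$. The limit has infinitely many particles almost surely,
  and it is determinantal with kernel
  \[
    \sK_\nu^{\mathrm{gamma}}(x,y)=\frac{\sqrt{xy}\,\cot(\pi\nu)}{\pi\,\Xi(x,y)}
    \cdot\frac{\Gamma(b+x)\Gamma(a+y)-\Gamma(b+y)\Gamma(a+x)}{x^2-y^2},
  \]
  extended to $\nu=0$ by continuity.
\end{theorem}

\begin{proof}
By (\ref{KInt}) and (\ref{bound}),
$\sK_{\nu,\xi}(x,y)\to\gamma_x\gamma_yI_0(x,y)$. Probabilities of cylinder sets
are finite linear combinations of minors of the kernel. So the measures
converge, and the limit is determinantal with kernel
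$\gamma_x\gamma_yI_0(x,y)$.

By continuity it is enough to compute $I_0$ for $\nu\ne0$ and $x\ne y$. Then
$b-a=2\nu\notin\Z$, and the expansion of ${}_2F_1$ at infinity
\cite[\S15.8]{DLMF} gives $f_x(t)=(2t)^aC_x^+(t)+(2t)^bC_x^-(t)$. Here
$C_x^\pm$ are analytic at $t=0$, with
\[
  C_x^+(0)=\frac{\Gamma(x+1)\Gamma(2\nu)}{\Gamma(b)\Gamma(x+b)},\qquad
  C_x^-(0)=\frac{\Gamma(x+1)\Gamma(-2\nu)}{\Gamma(a)\Gamma(x+a)} .
\]
Let $t\to0$ in the Wronskian (\ref{Wr}). The $++$ and $--$ terms are
$O(t^{2\Ree a})$ and $O(t^{2\Ree b})$, and they vanish in the limit. The mixed
terms give
\begin{align*}
  (x^2-y^2)I_0(x,y)&=4\nu\big(C_x^+(0)C_y^-(0)-C_x^-(0)C_y^+(0)\big)\\
  &=\frac{\Gamma(x+1)\Gamma(y+1)}{\sin(\pi\nu)\,\Xi(x,y)^2}
  \big(\Gamma(b+x)\Gamma(a+y)-\Gamma(b+y)\Gamma(a+x)\big),
\end{align*}
because $4\nu c\,\Gamma(2\nu)\Gamma(-2\nu)=-1/\sin(\pi\nu)$. Multiplying by
$\gamma_x\gamma_y=c\sqrt{xy}\,\Xi(x,y)/(x!\,y!)$ gives the stated kernel.

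Finally, by (\ref{bound}) and (\ref{fW}), as $x\to\infty$,
\[
  x\,\sK_\nu^{\mathrm{gamma}}(x,x)
  =\frac{\gamma_x^2}2\int_0^\infty f_x\Big(\frac z{2x}\Big)^2dz
  \ \longrightarrow\ \frac c2\int_0^\infty W(z)^2\,dz>0 .
\]
So the trace is infinite.
\end{proof}

\subsection{Scaling limit and the Macdonald kernel}
Let $K_\nu$ denote the Macdonald function.

\begin{theorem}[Petrov]
  When $\xi\nearrow1$, the image of $\mathbf{P}_{\nu,\xi}$ under
  $x\mapsto(1-\xi)x$ converges in distribution to a determinantal process on
  $\R_{>0}$. It has infinitely many particles almost surely, and its kernel is
  \begin{align*}
    \mathcal{K}_\nu(u,v)
    &=\frac{\cos(\pi\nu)}{\pi}\,
    \frac{2W_{1,\nu}(u)W(v)-2W_{1,\nu}(v)W(u)-(u-v)W(u)W(v)}{u^2-v^2}\\
    &=\frac{\sqrt{uv}\,\cos(\pi\nu)}{\pi^2}\,
    \frac{uK_{\nu+1}(\frac u2)K_\nu(\frac v2)
    -vK_{\nu+1}(\frac v2)K_\nu(\frac u2)}{u^2-v^2}.
  \end{align*}
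\end{theorem}

\begin{proof}
Put $\varepsilon:=1-\xi$, so that $\varepsilon\sim2t$. Suppose
$\varepsilon x\to u>0$ and $\varepsilon y\to v>0$. Substitute $s=t\sigma$ in
(\ref{KInt}). By (\ref{bound}), (\ref{fW}) and dominated convergence,
\begin{equation}\label{Kcont}
  \varepsilon^{-1}\sK_{\nu,\xi}(x,y)\ \longrightarrow\
  \mathcal{K}_\nu(u,v):=\frac c2\int_1^\infty W(u\sigma)W(v\sigma)\,d\sigma .
\end{equation}
The limit is continuous, and the convergence is uniform on compact sets because
it holds along all such sequences. Hence the correlation measures of the scaled
process, being Riemann sums, converge vaguely to
$\det[\mathcal{K}_\nu(u_i,u_j)]\,du_1\dots du_n$. For a compact
$J\subset\R_{>0}$ and small $\varepsilon$, Hadamard's inequality for
nonnegative definite matrices bounds their mass on $J^n$ by $C_J^n$. So the
particle numbers in $J$ have uniformly bounded exponential moments. The
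processes are therefore tight, and every limit point has the above correlation
measures. Under such bounds these measures determine the process
\cite[\S1]{Sosh}. This proves the convergence. By (\ref{Kcont}),
$u\,\mathcal{K}_\nu(u,u)\to\frac c2\int_0^\infty W^2>0$ as $u\to0$, so the
trace is infinite.

By Whittaker's equation, $w(\sigma)=W(u\sigma)$ satisfies
$w''=(u^2/4-\al/\sigma^2)w$. It decays exponentially together with its
derivative. As in (\ref{Wr}), the integral in (\ref{Kcont}) is a Wronskian:
\[
  \mathcal{K}_\nu(u,v)=2c\,\frac{vW'(v)W(u)-uW'(u)W(v)}{u^2-v^2}.
\]
The first stated formula follows from $zW'(z)=\frac z2W(z)-W_{1,\nu}(z)$
\cite[\S13.15]{DLMF}. The second follows from
$W(z)=\sqrt{z/\pi}\,K_\nu(z/2)$ and $zK_\nu'(z)=\nu K_\nu(z)-zK_{\nu+1}(z)$
\cite[\S\S13.18, 10.29]{DLMF}.
\end{proof}

\end{document}
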